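\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Exterior energy of radial free waves by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of C\^ote, Kenig and Schlag for the energy that a radial
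free wave retains outside the light cone. This energy is the squared norm of the projection
of the wave onto the waves that vanish inside the cone, and the projection can be written
down. No Bessel functions, stationary phase or error estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $u$ solve the wave equation
\begin{equation}\label{eq:wave}
\Box u=0,\qquad (u,\p_t u)(0)=(f,g)\in(\dot H^1\times L^2)(\R^d),
\end{equation}
with \emph{radial}, possibly complex, data. Here $\dot H^1$ is the space of functions with
gradient in $L^2$, modulo constants. These solutions form a Hilbert space $\cE$, whose
squared norm is the conserved energy
\[
\|u\|_{\cE}^2=\int_{\R^d}|\nabla_{t,x}u(t,x)|^2\,dx,\qquad \nabla_{t,x}u=(\p_tu,\nabla u).
\]
Our subject is the asymptotic exterior energy
\[
E^\pm(u):=\lim_{t\to\pm\infty}\int_{|x|\ge|t|}|\nabla_{t,x}u(t,x)|^2\,dx .
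\]
For odd $d$, Duyckaerts, Kenig and Merle \cite{DKM11,DKM12} proved that one of the two
numbers $E^\pm(u)$ is at least $\frac12\|u\|_\cE^2$. C\^ote, Kenig and Schlag \cite{CKS}
computed $E^\pm(u)$, and found that for even $d$ this bound fails with any positive constant
in place of $\frac12$. The purpose of this note is to obtain their formula without any
asymptotic expansion of~$u$.

With $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\rho=|\xi|$, put
\[
\mu=\frac{d-1}2,\qquad F(\rho)=\rho^{\mu+1}\hat f(\rho),\qquad G(\rho)=\rho^{\mu}\hat g(\rho),
\qquad C(d)=\frac{\pi(2\pi)^d}{|\Sph|}.
\]
We write $\lan\varphi,\psi\ran=\int_0^\infty\varphi\overline\psi\,d\rho$ and
$\|\varphi\|^2=\lan\varphi,\varphi\ran$. By Plancherel's theorem, $u\mapsto(F,G)$ is a
bijection of $\cE$ onto $L^2(0,\infty)^2$, and
\begin{equation}\label{eq:energy}
C(d)\,\|u\|_\cE^2=\pi\big(\|F\|^2+\|G\|^2\big).
\end{equation}
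The formula involves the Hankel and Hilbert transforms of the half-line,
\[
(H\varphi)(\rho)=\int_0^\infty\frac{\varphi(\sigma)}{\rho+\sigma}\,d\sigma,\qquad
(\cH\varphi)(\rho)=\mathrm{p.v.}\!\int_0^\infty\frac{\varphi(\sigma)}{\rho-\sigma}\,d\sigma .
\]
They are bounded on $L^2(0,\infty)$, with $H^*=H$ and $\cH^*=-\cH$.

\begin{thm}[{\cite[Theorem 1]{CKS}}]\label{th:even}
If $d$ is even, then for every $u\in\cE$,
\[
C(d)E^\pm(u)=\frac\pi2\big(\|F\|^2+\|G\|^2\big)
+\frac{(-1)^{\frac d2}}2\big(\lan HF,F\ran-\lan HG,G\ran\big)\pm\Re\lan F,\cH G\ran .
\]
\end{thm}

Thus a lower bound survives for exactly one of the two classes of data $(f,0)$ and $(0,g)$,
depending on $d$ modulo $4$; see Corollary~\ref{cor}. The same proof gives the
odd-dimensional formula.

\begin{thm}[{\cite[Theorem 2]{CKS}}]\label{th:odd}
If $d$ is odd, then for every $u\in\cE$,
\[
C(d)E^\pm(u)=\frac\pi2\big(\|F\|^2+\|G\|^2\big)
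\pm\Big((-1)^{\frac{d-1}2}\Re\lan HF,G\ran+\Re\lan F,\cH G\ran\Big).
\]
\end{thm}

The proof in \cite{CKS} inserts the large-argument expansion of the Bessel functions into the
energy integral, takes the limit of the resulting oscillatory integrals, and estimates the
lower order terms. The shortest earlier proof that we know is that of C\^ote and Laurent
\cite[Theorem~1.1, Proposition~1.8]{CL}. They show that $u$ is approximated in the energy
norm by its radiation field \cite{Fr}, and then compute the norm of that field on a half-line.
The approximation requires a dense class of data, stationary phase on the sphere with a
uniform remainder (for radial data, the Bessel expansion again), and the removal of the
incoming wave. In return it gives the asymptotic shape of $u$ and covers nonradial data, neither
of which we attempt here. See also Delort \cite{De} for a microlocal approach, Li, Shen and Wei
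\cite{LSW} for one that starts from the radiation field, and \cite{CDKM} for a reduction of
the radial lower bounds to dimensions $3$ and $4$.

We bypass the approximation altogether. For radial waves, discarding the energy in
$\{|x|<t\}$ at time $t$ is an orthogonal projection of $\cE$, and by finite speed of
propagation these projections decrease with $t$. Hence $E^+(u)$ is the squared norm of the
projection of $u$ onto the waves whose gradient vanishes in the forward cone
(Lemma~\ref{lem:proj}). To recognize these waves it suffices to look at the axis $x=0$, where
$\p_tu$ is a derivative of order $\mu$ of an $L^2$ function (Lemma~\ref{lem:cone}). The parity
of $d$ enters only through the phase of the symbol $(i\lambda)^\mu$ of this derivative.

Lemma~\ref{lem:cone} is a radial form of the outgoing translation representation of Lax and
Phillips \cite{LP67,LP72}; we include a direct proof. The plane wave formula used there is
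classical, and its version with a fractional derivative is in \cite{LSW}. The final
computation with the Hilbert transform is as in \cite{CL}. What we have not found elsewhere
is the use of monotone projections in place of the large-time analysis.
Theorems~\ref{th:even} and~\ref{th:odd} are proved in Section~\ref{basic}.

In Section~\ref{conc} a translation in time gives the delayed estimate and the concentration
near the cone as well.

\begin{prop}[{\cite[Proposition 3, Theorem 4]{CKS}}]\label{prop:delay}
For every $d$ and every $u\in\cE$, both
\[
\sup_{t\ge T}\int_{|x|\le t-T}|\nabla_{t,x}u(t)|^2\,dx
\qquad\text{and}\qquad
\lim_{t\to+\infty}\int_{||x|-t|\ge T}|\nabla_{t,x}u(t)|^2\,dx
\]
tend to $0$ as $T\to+\infty$.
\end{prop}

\section{The exterior energy as the norm of a projection}
\label{basic}

In this section $d$ is arbitrary until the last step. For $t>0$ define the closed subspaces
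\[
\cD_t:=\{u\in\cE:\ \nabla_{t,x}u(t)=0\text{ on }|x|<t\},\qquad \cD:=\bigcap_{t>0}\cD_t,
\]
and let $P_t$ and $P$ be the orthogonal projections of $\cE$ onto them.

\begin{lem}\label{lem:proj}
The energy of $u\in\cE$ in $\{|x|\ge t\}$ at time $t>0$ equals $\|P_tu\|_\cE^2$. It decreases
to $E^+(u)=\|Pu\|_\cE^2$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Write $r=|x|$, and let $v\in\cE$ be the wave whose Cauchy data at time $t$ are
$u(t,\max(r,t))$ and $\one_{r\ge t}\,\p_tu(t,r)$. Then
\[
\nabla_{t,x}v(t)=\one_{|x|\ge t}\,\nabla_{t,x}u(t).
\]
Evaluating the inner product of $\cE$ at time $t$, we see that $v\in\cD_t$ and
$u-v\perp\cD_t$. So $v=P_tu$, which is the first claim. By finite speed of propagation,
$\cD_{t'}\subset\cD_t$ for $t'>t$. Orthogonal projections onto a decreasing family of closed
subspaces decrease, and converge strongly to the projection onto the intersection.
\end{proof}

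To identify $\cD$ we need the fact that fractional derivatives respect half-lines. All complex
powers are principal ones. We denote by $\p^\alpha$ and $(\eps+\p)^\alpha$ the Fourier
multipliers on $\R$ with symbols $(i\lambda)^\alpha$ and $(\eps+i\lambda)^\alpha$.

\begin{lem}\label{lem:frac}
A function $\Phi\in L^2(\R)$ vanishes on $(-\infty,0)$ if and only if the distribution
$\p^\mu\Phi\in H^{-\mu}(\R)$ does.
\end{lem}

\begin{proof}
Let $\eps,\alpha>0$. By Euler's integral, $(\eps+\p)^{-\alpha}$ is convolution with the
integrable function $\one_{s>0}\,s^{\alpha-1}e^{-\eps s}/\Gamma(\alpha)$. So, on any Sobolev
space, it preserves the property of vanishing on $(-\infty,0)$. The differential operator
$\eps+\p$ does too, and hence so does every real power of $\eps+\p$. Finally, by dominated
convergence on the Fourier side, as $\eps\to0+$,
\[
(\eps+\p)^\mu\Phi\to\p^\mu\Phi\ \text{ in }H^{-\mu},\qquad
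(\eps+\p)^{-\mu}\p^\mu\Phi\to\Phi\ \text{ in }L^2.\qedhere
\]
\end{proof}

Given $u\in\cE$, define $B_\pm\in L^2(0,\infty)$ and $A,\Phi\in L^2(\R)$ by
\begin{equation}\label{eq:profile}
B_\pm=\tfrac12(G\mp iF),\qquad A(\pm\rho)=e^{\mp i\pi\mu/2}B_\pm(\rho),\qquad
\Phi(s)=\int_\R e^{is\lambda}A(\lambda)\,d\lambda .
\end{equation}
The phase is chosen so that $(i\lambda)^\mu A(\lambda)=\rho^\mu B_\pm(\rho)$ at
$\lambda=\pm\rho$. The map $u\mapsto\Phi$ is a linear bijection of $\cE$ onto $L^2(\R)$, and
by Plancherel's theorem and \eqref{eq:energy},
\begin{equation}\label{eq:unitary}
\int_\R|\Phi|^2\,ds=\pi\big(\|F\|^2+\|G\|^2\big)=C(d)\,\|u\|_\cE^2 .
\end{equation}

\begin{lem}\label{lem:cone}
A wave $u\in\cE$ lies in $\cD$ if and only if $\Phi$ vanishes on $(-\infty,0)$.
\end{lem}

\begin{proof}
Put $h=\p^\mu\Phi$. Since $\hat u(t)=\hat f\cos t\rho+\hat g\,\rho^{-1}\sin t\rho$, we have
\begin{equation}\label{eq:fourier}
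\widehat{\nabla_{t,x}u}(t,\rho\omega)=\rho^{-\mu}\sum_\pm(1,\mp\omega)\,e^{\mp it\rho}B_\pm(\rho),
\qquad \omega\in\Sph .
\end{equation}
Integrate this against $\chi(t)$, where $\chi\in C_c^\infty(\R)$. The factor $e^{\mp it\rho}$
becomes $\hat\chi(\pm\rho)$, so the result is integrable on $\R^d$. Invert the Fourier transform
in polar coordinates, changing $\omega$ to $-\omega$ in the term with the lower sign. The two
terms join into one integral over $\lambda=\pm\rho$:
\begin{equation}\label{eq:plane}
\begin{aligned}
(2\pi)^d\int_\R\chi(t)\nabla_{t,x}u(t,x)\,dt
&=\int_{\Sph}(1,-\omega)\int_\R e^{i\lambda x\cdot\omega}\,\hat\chi(\lambda)(i\lambda)^\mu
A(\lambda)\,d\lambda\,d\omega\\
&=\int_{\Sph}(1,-\omega)\,(h*\chi)(x\cdot\omega)\,d\omega .
\end{aligned}
\end{equation}
The right-hand side is continuous in $x$.

Suppose that $h$ vanishes on $(-\infty,0)$, and let $T>0$. For $\chi\in C_c^\infty(T,\infty)$
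the function $h*\chi$ vanishes on $(-\infty,T]$, so \eqref{eq:plane} vanishes for $|x|<T$. As
$t\mapsto\nabla_{t,x}u(t)$ is continuous in $L^2$, this gives $u\in\cD_T$. Thus $u\in\cD$.

Conversely, if $u\in\cD$ and $\chi\in C_c^\infty(0,\infty)$, then \eqref{eq:plane} vanishes near
$x=0$. Its first component at $x=0$ gives $(h*\chi)(0)=0$. As $\chi$ is arbitrary, $h$ vanishes on
$(-\infty,0)$. Lemma~\ref{lem:frac} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:even}]
By \eqref{eq:unitary} and Lemma~\ref{lem:cone}, the projection $P$ acts on $\Phi$ as
multiplication by $\one_{s>0}$. Lemma~\ref{lem:proj} therefore gives
\begin{equation}\label{eq:key}
C(d)E^+(u)=\int_0^\infty|\Phi(s)|^2\,ds .
\end{equation}
It remains to express this in terms of $F$ and $G$. Write $\one_{s>0}=\frac12(1+\sign s)$, and
recall that convolving $A$ with $\mathrm{p.v.}\frac1\lambda$ multiplies $\Phi$ by
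$i\pi\sign s$. By Plancherel's theorem,
\[
\int_0^\infty|\Phi|^2\,ds=\frac12\int_\R|\Phi|^2\,ds
-i\int_\R\Big(\mathrm{p.v.}\!\int_\R\frac{A(\lambda')}{\lambda-\lambda'}\,d\lambda'\Big)
\overline{A(\lambda)}\,d\lambda .
\]
Split the last integral into the four quadrants of the $(\lambda,\lambda')$-plane. Equal signs
produce $\cH$ and opposite signs produce $H$. Since $e^{i\pi\mu}=i^{d-1}$, the integral equals
\[
\lan\cH B_+,B_+\ran-\lan\cH B_-,B_-\ran+2i\Im\big(i^{d-1}\lan HB_-,B_+\ran\big).
\]
From $B_\pm=\frac12(G\mp iF)$, $\cH^*=-\cH$ and $H^*=H$ we get
\begin{gather*}
\lan\cH B_+,B_+\ran-\lan\cH B_-,B_-\ran=i\Re\lan F,\cH G\ran,\\
4\lan HB_-,B_+\ran=\lan HG,G\ran-\lan HF,F\ran+2i\Re\lan HF,G\ran=:Z .
\end{gather*}
Together with \eqref{eq:unitary}, this shows that in every dimension
\begin{equation}\label{eq:all}
C(d)E^+(u)=\frac\pi2\big(\|F\|^2+\|G\|^2\big)+\Re\lan F,\cH G\ran+\frac12\Im\big(i^{d-1}Z\big).
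\end{equation}
For even $d$ we have $\Im(i^{d-1}Z)=-(-1)^{d/2}\Re Z$, and \eqref{eq:all} is the stated formula
for $E^+$. Reversing time replaces $G$ by $-G$, which gives the formula for $E^-$.
\end{proof}

We recall how the lower bounds of \cite{CKS} follow.

\begin{cor}\label{cor}
Let $d\equiv0 \bmod 4$. Then $E^\pm(u)\ge\frac12\|u\|_\cE^2$ for radial data $(f,0)$, while
$E^\pm(u)/\|u\|_\cE^2$ has infimum $0$ over nonzero radial data $(0,g)$. For $d\equiv2\bmod4$ the
two classes of data exchange roles.
\end{cor}

\begin{proof}
By Theorem~\ref{th:even} and \eqref{eq:energy}, the ratio $E^\pm(u)/\|u\|_\cE^2$ equals
\[
\frac12+(-1)^{\frac d2}\frac{\lan HF,F\ran}{2\pi\|F\|^2}\quad\text{if }g=0,\qquad
\frac12-(-1)^{\frac d2}\frac{\lan HG,G\ran}{2\pi\|G\|^2}\quad\text{if }f=0 .
\]
The operator $H$ is positive and has norm $\pi$; see \cite[Section~16.3.3]{Lax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
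For odd $d$ we have $\Im(i^{d-1}Z)=(-1)^{(d-1)/2}\Im Z$. Insert this into \eqref{eq:all}, and
reverse time as before.
\end{proof}

\section{Shifted cones and concentration of the energy}
\label{conc}

Formula \eqref{eq:key} also gives the energy outside any time translate of the cone.

\begin{proof}[Proof of Proposition~\ref{prop:delay}]
Let $T\in\R$. By \eqref{eq:fourier}, replacing $u$ by $u(\cdot+T)$ multiplies $A(\lambda)$ by
$e^{-iT\lambda}$, and so replaces $\Phi$ by $\Phi(\cdot-T)$. Apply Lemma~\ref{lem:proj} and
\eqref{eq:key} to this wave. We find that, as $t$ increases from $T$ to $+\infty$,
\[
C(d)\int_{|x|\ge t-T}|\nabla_{t,x}u(t)|^2\,dx\quad\text{decreases to}\quad
\int_{-T}^\infty|\Phi|^2\,ds .
\]
In view of \eqref{eq:unitary}, for $T>0$ the two quantities in the proposition are therefore equal to
\[
\frac1{C(d)}\int_{-\infty}^{-T}|\Phi|^2\,ds\qquad\text{and}\qquad
\frac1{C(d)}\int_{|s|\ge T}|\Phi|^2\,ds,
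\]
respectively. Both tend to $0$ because $\Phi\in L^2(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDKM} C. Collot, T. Duyckaerts, C. Kenig and F. Merle,
\emph{Remark on the energy channel property for the radial linear wave equation},
C. R. Math. \textbf{363} (2025), 1457--1460.

\bibitem{CKS} R. C\^ote, C. E. Kenig and W. Schlag,
\emph{Energy partition for the linear radial wave equation},
Math. Ann. \textbf{358} (2014), 573--607. Numbering as in arXiv:1209.3678.

\bibitem{CL} R. C\^ote and C. Laurent,
\emph{Concentration close to the cone for linear waves},
Rev. Mat. Iberoam. \textbf{40} (2024), 201--250. Numbering as in arXiv:2109.08434.

\bibitem{De} J.-M. Delort,
\emph{Microlocal partition of energy for linear wave or Schr\"odinger equations},
Tunis. J. Math. \textbf{4} (2022), 329--385.

\bibitem{DKM11} T. Duyckaerts, C. Kenig and F. Merle,
\emph{Universality of blow-up profile for small radial type II blow-up solutions of the
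energy-critical wave equation}, J. Eur. Math. Soc. \textbf{13} (2011), 533--599.

\bibitem{DKM12} T. Duyckaerts, C. Kenig and F. Merle,
\emph{Universality of the blow-up profile for small type II blow-up solutions of the
energy-critical wave equation: the nonradial case}, J. Eur. Math. Soc. \textbf{14} (2012),
1389--1454.

\bibitem{Fr} F. G. Friedlander,
\emph{Radiation fields and hyperbolic scattering theory},
Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980), 483--515.

\bibitem{Lax} P. D. Lax, \emph{Functional Analysis}, Wiley, New York, 2002.

\bibitem{LP67} P. D. Lax and R. S. Phillips, \emph{Scattering Theory},
Academic Press, New York, 1967.

\bibitem{LP72} P. D. Lax and R. S. Phillips,
\emph{Scattering theory for the acoustic equation in an even number of space dimensions},
Indiana Univ. Math. J. \textbf{22} (1972), 101--134.

\bibitem{LSW} L. Li, R. Shen and L. Wei,
\emph{Explicit formula of radiation fields of free waves with applications on channel of energy},
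Anal. PDE \textbf{17} (2024), 723--748.

\end{thebibliography}

\end{document}
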